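\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{What Fits beside Ramsey's Theorem for Pairs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computability}
\keywords{Weihrauch reducibility, Ramsey's theorem, parallel product, finite choice}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^\N}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\nleW}{\not\le_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\leWc}{\le^{\mathrm{c}}_{\mathrm{W}}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\DRT}{\mathsf{DRT}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\ACC}{\mathsf{ACC}}
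\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\restr}{{\upharpoonright}}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
Ramsey's theorem for pairs and two colours can produce a non-computable set,
and it can solve the omniscience principle $\LPO$. Dzhafarov, Goh, Hirschfeldt,
Patey and Pauly proved that one application cannot do both. They asked whether
$\LPO$ can be weakened in this result, with $\LLPO$ as the first candidate.
We show that $\LLPO$ \emph{can} be solved while producing a non-computable set.
We then determine all finite-valued problems for which this is possible: they
are those that Weihrauch reduce to a restricted pigeonhole principle, the
\emph{shortlist problem}. It follows that $\LPO$ can be weakened to the problem
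of avoiding two values out of $n$, for any $n \ge 3$.

The characterisation has a version for every number $k \ge 2$ of colours. We
deduce that a finite-valued problem $f$ satisfies
$f \times \RT^2_k \leW \RT^2_k$ only if it is computable. This fails for
colourings of triples and longer tuples.
\end{abstract}

\section{Introduction}

\subsection{Ramsey's theorem, non-computability and omniscience}

Ramsey's theorem for pairs says that every colouring of the pairs of natural
numbers with $k$ colours has an infinite homogeneous set. We may read it as a
problem $\RT^2_k$ whose instances are colourings and whose solutions are such
sets. Weihrauch reducibility then measures what can be achieved uniformly with
one call to this problem~\cite{BR17,HJ16}. A call to $\RT^2_2$ may be spent in
quite different ways.

\subparagraph*{On non-computability}
Some computable colourings have no computable infinite homogeneous
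set~\cite{Specker71,Jockusch72}, and the construction relativises uniformly.
So $\RT^2_2$ solves the problem $\NON$, which asks, given $p$, for a set that
$p$ does not compute.

\subparagraph*{On omniscience}
The colour of a homogeneous set carries information that may not depend
continuously on the colouring. In particular $\RT^2_2$ solves $\LPO$, which
asks whether a given sequence is identically zero. It therefore also solves the
weaker problem $\LLPO$ of choosing between two options, one of which may be
ruled out at some unknown later time.

\subparagraph*{On both at once}
Dzhafarov, Goh, Hirschfeldt, Patey and Pauly proved that these two uses exclude
each other~\cite[Theorem~2.6]{DGHPP20}:
\[ \LPO \times \NON \quad \nleW \quad \RT^2_2. \]
They left open whether $\LPO$ can be replaced by a weaker principle. The
candidates put forward in~\cite[\S 2]{DGHPP20} are $\LLPO$ and the still weaker
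problems $\ACC_n$ of avoiding one value out of $n$. A non-reduction for these
would show that weak K\H{o}nig's lemma $\WKL$, respectively the problem
$\DNC_n$ of finding an $n$-valued diagonally non-computable function, does not
reduce to $\RT^2_2$. These are uniform consequences of Liu's
theorem~\cite{Liu12}. Whether $\LLPO \times \NON \leW \RT^2_2$ also appears in
Pauly's list of open questions on Weihrauch complexity~\cite{Pauly20}.

\subsection{Finite choice beside a hard colouring}

We first show that none of these candidates works:
$\LLPO \times \NON \leW \RT^2_2$ holds, even with a stable colouring
(\cref{prop:llpo}). The reduction is short. A homogeneous set has two possible
colours, and we may attach one option to each of them. If an option is ruled
out, we force the other colour on all the numbers seen so far. Only finitely
many numbers are affected, so the colouring stays hard.

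This raises the question of how much else can be done in the same call. Our
main result answers it for all problems with finitely many possible answers.
Suppose that a solver keeps publishing sets of answers that it currently
believes in. From each set it extracts a \emph{shortlist} of length $k$, and it
promises that every later set will meet this shortlist. The problem $\SL_{k,m}$
asks for an answer that is published infinitely often, when there are $m$
possible answers. For every problem $f$ with $m$ possible answers, we prove
(\cref{thm:main})
\[ f \times \NON \leW \RT^2_2 \qquad \Longleftrightarrow \qquad f \leW \SL_{2,m}. \]
The same holds with $k$ colours and shortlists of length $k$, provided that
$\NON$ is replaced by a task that needs all $k$ colours. We use the problem
$\DRT_k$ of finding a set that computes a solution to a given instance of
$\RT^2_k$.

\begin{figure}
\begin{center}
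\begin{tabular}{|l|l|c|}
\hline
Problem $f$ & Task & $f \times \NON \leW \RT^2_2$ \\
\hline\hline
$\ACC_n$, $n \ge 2$ & avoid one value out of $n$ & yes \\
$\LLPO$ & choose among two values & yes \\
\cref{ex:pigeon} & pigeonhole, two of three values recur & yes \\
\hline
$\ACC_{n,2}$, $n \ge 3$ & avoid two values out of $n$ & no \\
$\ACC_n \times \ACC_n$, $n \ge 2$ & avoid one value, twice & no \\
$\Ch_3$ & choose among three values & no \\
$\LPO$ & test for the zero sequence & no~\cite{DGHPP20} \\
\hline
\end{tabular}
\end{center}
\caption{Some problems that do, and some that do not, fit beside $\NON$.}
\label{fig:summary}
\end{figure}

Some instances are listed in \cref{fig:summary}. They show that $\LPO$ can
indeed be replaced by strictly weaker principles, namely the problems
$\ACC_{n,2}$ of avoiding two values out of $n$. These are weak enough to give
$\DNC_n \nleW \RT^2_2$ and $\WKL \nleW \RT^2_2$, as was hoped for
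in~\cite{DGHPP20}. Relative to an oracle, they are also the only obstructions
among finite-valued problems with $G_\delta$ values (\cref{thm:basis}).

Finally, the two halves of the characterisation can be played against each
other. Choice among $k$ values fits beside $\DRT_k$, and it takes up a whole
shortlist. So nothing is left for a further task, and for every $k \ge 2$ and
every finite-valued $f$ we obtain (\cref{thm:absorb})
\[ f \times \RT^2_k \leW \RT^2_k \qquad \Longleftrightarrow \qquad f \text{ is computable}. \]

\subsection{Related and further work}

\subparagraph*{Products with Ramsey's theorem}
The closest earlier work is~\cite{DGHPP20}, whose Theorem~2.6 rules out
$k = 2$ and $f = \LPO$ in the last equivalence. It is also shown there that a
third colour removes the obstruction: $\LPO \times \NON \leW \SRT^2_3$. That
reduction, like the more general one of Brattka and
Rakotoniaina~\cite[Theorem~3.24]{BR17}, splits $\N$ into blocks, copies a hard
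colouring inside each block and spends a new colour on pairs from different
blocks. We keep the blocks, but we reuse the old colours between them. The
problems with answers in $\N$ that reduce to Ramsey's theorem, with no second
task, are studied in~\cite{DSY23,SV23}.

\subparagraph*{Forcing and compactness}
Considering all partitions of an initial segment of $\N$ at once goes back to
Seetapun~\cite{SS95}, and it is the basis of the proof
of~\cite[Theorem~2.6]{DGHPP20}. Our \cref{lem:cell} is a variant
of~\cite[Lemma~2.4]{DGHPP20} that yields all $k$ colours in one part. The hard
colourings of \cref{prop:hard} and the hyperimmunity argument behind them are
due to Patey~\cite{Patey16}; we include a proof of the form that we need. Our
separations are all about uniform reductions, so they do not reprove Liu's
theorem itself.

\subparagraph*{Infinitely many answers}
The finiteness of the set of answers matters. The problem $\ACC_\N$ of avoiding
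one natural number is known to fit beside $\NON$~\cite[\S 2]{DGHPP20}. Our lower
bounds apply to any problem that lies above some $\ACC_{n,2}$, but we do not
characterise the problems with infinitely many answers that fit
(\cref{q:infinite}).

\subsection{Plan of the paper}
\Cref{sec:background} fixes notation and recalls what we need about choice
problems and colourings. \Cref{sec:shortlists} introduces the shortlist problem
and proves the characterisation. \Cref{sec:consequences} applies it to the
question of~\cite{DGHPP20} and then to products with $\RT^2_k$ itself. The proof
of \cref{prop:hard} is in \cref{app:hard}.

\section{Background}
\label{sec:background}

\subsection{Problems and reductions}

We identify a number $m$ with $\{0, \ldots, m-1\}$, and we identify sets,
colourings and tuples with their usual codes in $\Baire$. The first $s$ entries
of $p$ are written $p \restr s$. A \emph{problem} $f$ assigns a non-empty set
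$f(p)$ of \emph{solutions} to each \emph{instance}
$p \in \dom(f) \subseteq \Baire$. It is \emph{$m$-valued} if $f(p) \subseteq m$
for all instances $p$, and \emph{finite-valued} if it is $m$-valued for some
$m$.

We write $f \leW g$ if there are computable partial maps $\Phi$ and $\Psi$ such
that, for every $p \in \dom(f)$, we have $\Phi(p) \in \dom(g)$ and
$\Psi(p, y) \in f(p)$ for all $y \in g(\Phi(p))$. We write $f \leWc g$ if this
holds with maps that are computable relative to some oracle. The \emph{parallel
product} $f \times g$ takes an instance of each problem and returns a solution
to each. It is monotone and associative on degrees. See~\cite{BGP21} for a
survey.

For a finite set $K$, a \emph{$\Pi^0_1(p)$ class} in $K^\N$ is the set of paths
through a $p$-computable tree. By compactness, if $\cC$ is such a class and
$\tau \in K$, then the set of those $x$ such that no $T \in \cC$ has
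$T(x) = \tau$ is $p$-c.e.

\subsection{Finite choice}

An instance of \emph{closed choice} $\Ch_m$ removes elements of $m$ in stages,
without removing all of them. A solution is an element that is never removed.
The instance $0^\omega$ removes nothing.

\begin{definition}
Let $n > j \ge 1$. An instance of $\ACC_{n,j}$ is a sequence with at most one
non-zero entry, which must code a $j$-element set $D \subseteq n$. If this entry
is at position $s$, we say that $D$ is \emph{removed at stage $s$}. The solutions
are the elements of $n \setminus D$, or all elements of $n$ if nothing is
removed.
\end{definition}

We write $\ACC_n$ for $\ACC_{n,1}$. Recall that
$\LLPO \eqW \Ch_2 \eqW \ACC_2$.

\begin{lemma}
\label{lem:acc}
For $n > j \ge 1$, we have $\ACC_{n,j} \leW \Ch_{j+1}$ and
$\ACC_{n,j} \ltW \LPO$. For $n \ge 2$, we have
$\ACC_{n^2,2} \leW \ACC_n \times \ACC_n$.
\end{lemma}
\begin{proof}
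For the first reduction, remove the elements of $D$ that lie in $j+1$. For the
second, ask whether anything is removed, and if so wait for it. This reduction
is strict because $\Ch_{j+1} \leW \WKL$ and $\LPO \nleW \WKL$~\cite{BG11}. For
the last one, identify $n^2$ with $n \times n$. If $\{(a,b), (a',b')\}$ is
removed, remove $a$ in the first factor and $b'$ in the second.
\end{proof}

\subsection{Colourings}

A \emph{$k$-colouring} $c$ assigns a colour $c(x,y) < k$ to each pair $x < y$ of
natural numbers. It is \emph{stable} if $\lim_y c(x,y)$ exists for all $x$, and
$\SRT^2_k$ is the restriction of $\RT^2_k$ to stable colourings. A set is
\emph{$j$-homogeneous} if all its pairs have colour $j$. For a finite set $F$, put
\[ N_j(F) = \{ y \mid x < y \text{ and } c(x,y) = j \text{ for all } x \in F \}. \]

\begin{definition}
An instance of $\DRT_k$ is a $k$-colouring $d$. Its solutions are the sets $Y$
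such that $Y \oplus d$ computes an infinite $d$-homogeneous set.
\end{definition}

\begin{definition}
A $p$-computable $k$-colouring is \emph{saturated over $p$} if every infinite
$p$-computable set contains an infinite $j$-homogeneous set for each $j < k$.
\end{definition}

Intuitively, a saturated colouring cannot be rid of a colour by computable
means. The next lemma, which for two colours is due to
Jockusch~\cite[Theorem~5.11]{Jockusch72}, makes this precise.

\begin{lemma}
\label{lem:thin}
Let $c$ be a $p$-computable colouring and $X$ an infinite $p$-computable set. If
$X$ contains no infinite $j$-homogeneous set, then it has an infinite
$p$-computable subset on which $c$ omits the colour $j$. In particular, a
$p$-computable $2$-colouring with no infinite $p$-computable homogeneous set is
saturated over $p$.
\end{lemma}
\begin{proof}
Consider the finite $j$-homogeneous sets $F \subseteq X$ for which
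$X \cap N_j(F)$ is infinite. The empty set is one of them. They cannot all be
extended to another one by adding an element of $X \cap N_j(F)$, since $X$ would
then contain an infinite $j$-homogeneous set. Take an $F$ that cannot, and let
$Y = X \cap N_j(F)$. Then $Y \cap N_j(\{x\})$ is finite for each $x \in Y$. So we
can repeatedly pick the next element of $Y$ that has colour different from $j$
with all elements picked before.
\end{proof}

The following is essentially Patey's proof that $\SRT^2_k$ does not computably
reduce to Ramsey's theorem with fewer colours~\cite{Patey16}. It is proved in
\cref{app:hard}.

\begin{proposition}
\label{prop:hard}
For each $k \ge 2$, there is a computable map sending each $p \in \Baire$ to a
stable $k$-colouring $d_p$ such that:
\begin{enumerate}
\item $d_p$ has no infinite $p$-computable homogeneous set;
\item if $c$ is a $p$-computable $k$-colouring, and $H \oplus p$ computes an
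infinite $d_p$-homogeneous set for every infinite $c$-homogeneous set $H$, then
$c$ is saturated over $p$.
\end{enumerate}
\end{proposition}

By the first item, no $\DRT_k$-solution to $d_p$ is $p$-computable. Hence
$\NON \leW \DRT_k$.

\section{Shortlists}
\label{sec:shortlists}

\subsection{The shortlist problem}

We start with the simplest case, which already answers the question about
$\LLPO$.

\begin{proposition}
\label{prop:llpo}
$\LLPO \times \NON \leW \SRT^2_2$. Hence $\ACC_n \times \NON \leW \SRT^2_2$ for
all $n \ge 2$.
\end{proposition}
\begin{proof}
Take an instance of $\ACC_2$ and an instance $p$ of $\NON$, and let $d_p$ be the
$2$-colouring from \cref{prop:hard}. For $x < y$, put
\[
c(x,y) = \begin{cases}
j & \text{if $\{1-j\}$ is removed at a stage $s$ with $x < s \le y$,} \\
d_p(x,y) & \text{otherwise.}
\end{cases}
\]
This colouring is stable. Let $H$ be an infinite $c$-homogeneous set. After
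deleting finitely many elements, $H$ is $d_p$-homogeneous. So $H$ is not
$p$-computable, and we return it as the solution to $\NON$.

Let $x < y$ be the first two elements of $H$. If an option has been removed by
stage $y$, return the other one. Otherwise return $c(x,y)$. To see that this is
correct, suppose that $\{1-j\}$ is removed at a stage $s > y$. Then
$c(x,z) = j$ for all $z \ge s$, so $H$ has colour $j$, and $c(x,y) = j$. The last
statement follows from \cref{lem:acc}.
\end{proof}

In general, the options attached to the colours may change over time, even
infinitely often. The next definition records what is required of them.

\begin{definition}
Let $k, m \ge 1$. An instance of $\SL_{k,m}$ is a sequence of \emph{states}
$t_y = (e_y, S_y)$, for $y \in \N$, with $e_y \in m^k$ and $S_y \subseteq m$,
such that:
\begin{enumerate}
\item every entry of $e_y$ belongs to $S_y$;
\item if $x < y$, then some entry of $e_x$ belongs to $S_y$.
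\end{enumerate}
A solution is any $a < m$ that belongs to $S_y$ for infinitely many $y$. We call
the tuples $e_y$ \emph{shortlists}.
\end{definition}

There are only finitely many states, so the following is immediate from the
pigeonhole principle.

\begin{lemma}
\label{lem:sl}
In an instance of $\SL_{k,m}$, every shortlist has an entry that is a solution,
and some shortlist consists entirely of solutions.
\end{lemma}

\begin{example}
\label{ex:choice}
We have $\Ch_k \leW \SL_{k,k}$. Let $S_y$ be the set of elements not removed by
stage $y$, and let $e_y$ list all of them, with repetitions if needed.
\end{example}

\begin{example}
\label{ex:pigeon}
Consider the problem of finding a value that occurs infinitely often in a
sequence over $\{0,1,2\}$, given that at least two values do. It reduces to
$\SL_{2,3}$. Let $S_y$ consist of the first two distinct values that occur from
position $y$ on, and let $e_y$ list them. Any two such sets meet.
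\end{example}

We can now state the characterisation.

\begin{theorem}
\label{thm:main}
Let $k \ge 2$ and let $f$ be an $m$-valued problem. The following are equivalent:
\begin{enumerate}
\item $f \times \DRT_k \leW \RT^2_k$;
\item some computable map sends each $p \in \dom(f)$ to an instance of
$\SL_{k,m}$ all of whose solutions belong to $f(p)$;
\item $f \leW \SL_{k,m'}$ for some $m'$.
\end{enumerate}
For $k = 2$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $f \times \NON \leW \RT^2_2$.
\end{enumerate}
\end{theorem}

The implication from (2) to (3) is trivial, and (1) implies (4) because
$\NON \leW \DRT_2$. The next subsection shows that (3) implies (1). The one after
it shows that each of (1) and (4) implies (2).

\subsection{It fits}

\begin{proposition}
\label{prop:fits}
$\SL_{k,m} \times \DRT_k \leW \RT^2_k$.
\end{proposition}
\begin{proof}
Let $t = (t_y)_{y \in \N}$ be an instance of $\SL_{k,m}$ and $d$ a $k$-colouring.
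For $x < y$, put
\[
c(x,y) = \begin{cases}
d(x,y) & \text{if $t_x = t_y$,} \\
\text{the least $j < k$ with $e_x(j) \in S_y$} & \text{otherwise.}
\end{cases}
\]
Let $H$ be an infinite $c$-homogeneous set, $x$ its least element and $j$ its
colour. We can compute $x$ and $j$ from $H$ and $c$. We return $e_x(j)$ and
$H \oplus t$.

To check these answers, fix a state $(e,S)$ such that
$H' = \{ y \in H \mid t_y = (e,S) \}$ is infinite. The set $H'$ is
$d$-homogeneous and computable from $H \oplus t$, so $H \oplus t$ solves $\DRT_k$.
Every element of $S$ is a solution to $t$. Take $y \in H'$ with $y > x$. If
$t_x = t_y$, then $e_x(j) \in S_x = S$. Otherwise $e_x(j) \in S_y = S$, because
$c(x,y) = j$.
\end{proof}

\subsection{Nothing else does}

For the converse, we have to extract shortlists from an arbitrary reduction. A
large number $y$ partitions an initial segment of $\N$ according to the colours
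$c(x,y)$, and each partition leaves certain answers available. Our shortlists
will be tuples of answers that no partition can exclude altogether. The
difficulty is to show that there are enough of them. This rests on the following
lemma, applied to several partitions at once.

\begin{lemma}
\label{lem:cell}
Let $c$ be a $k$-colouring that is saturated over $p$, let $X$ be an infinite
$p$-computable set, and let $\cC \subseteq K^\N$ be a non-empty $\Pi^0_1(p)$
class, with $K$ finite. Then there are $T \in \cC$ and $\tau \in K$ such that
$X \cap T^{-1}(\tau)$ contains an infinite $j$-homogeneous set for each $j < k$.
\end{lemma}
\begin{proof}
Call $(\cD, Y, V)$ \emph{admissible} if $\cD \subseteq \cC$ is a non-empty
$\Pi^0_1(p)$ class, $Y \subseteq X$ is infinite and $p$-computable,
$V \subseteq K$, and $T(x) \in V$ for all $T \in \cD$ and $x \in Y$. The triple
$(\cC, X, K)$ is admissible. Fix an admissible $(\cD_0, Y, V)$ with $|V|$ as small
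as possible, and fix $\tau \in V$.

\subparagraph*{The value $\tau$ remains available}
Let $\cD \subseteq \cD_0$ be any non-empty $\Pi^0_1(p)$ class. We claim that for
all but finitely many $x \in Y$, some $T \in \cD$ has $T(x) = \tau$. Indeed, the
exceptions form a $p$-c.e.\ set. If it were infinite, it would have an infinite
$p$-computable subset $Y'$, and $(\cD, Y', V \setminus \{\tau\})$ would be
admissible.

\subparagraph*{The homogeneous sets}
We maintain a non-empty $\Pi^0_1(p)$ class $\cD \subseteq \cD_0$ and finite
$j$-homogeneous sets $F_j \subseteq Y$ such that each $Y \cap N_j(F_j)$ is
infinite and every $T \in \cD$ has value $\tau$ on each $F_j$. Initially
$\cD = \cD_0$ and the $F_j$ are empty.

To enlarge $F_j$, use saturation to find an infinite $j$-homogeneous subset of
$Y \cap N_j(F_j)$. By the claim, it has an element $x$ such that $T(x) = \tau$
for some $T \in \cD$. Add $x$ to $F_j$ and replace $\cD$ by
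$\{ T \in \cD \mid T(x) = \tau \}$. This preserves all the conditions. Enlarge
each $F_j$ infinitely often. By compactness, some $T$ belongs to all the classes
that occur, and this $T$ is as required.
\end{proof}

\begin{proposition}
\label{prop:extract}
Let $f$ be $m$-valued and let $\Phi, \Psi$ witness $f \leW \RT^2_k$. Suppose that
$\Phi(p)$ is saturated over $p$ for every $p \in \dom(f)$. Then item~(2) of
\cref{thm:main} holds.
\end{proposition}
\begin{proof}
Fix $p \in \dom(f)$ and write $c = \Phi(p)$.

\subparagraph*{Available answers}
For a binary string $\rho$, let $F_\rho = \{ x < |\rho| \mid \rho(x) = 1 \}$. A
\emph{witness of size at most $n$} is a triple $(\rho, j, a)$ with $|\rho| \le n$,
$j < k$ and $a < m$, such that $F_\rho$ is $j$-homogeneous and the computation
$\Psi(p, \rho)$ returns $a$ within $n$ steps, reading its second argument only
below $|\rho|$. For a $k$-valued map $P$ that is defined at least on $n$, put
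\[
L_n(P) = \{ a \mid \text{$P$ has value $j$ on $F_\rho$ for some witness
$(\rho,j,a)$ of size at most $n$} \}.
\]
This set depends only on $P \restr n$, and it grows with $n$. For $y \ge n$, write
$L_n[y]$ for $L_n(P)$, where $P(x) = c(x,y)$.

Call $e \in m^k$ \emph{certified at level $n$} if $L_n(P)$ contains an entry of
$e$ for every $P \in k^n$. Then $e$ is also certified at all higher levels. Call a
pair $(n,y)$ with $n \le y$ \emph{good} if some tuple certified at level $n$ has
all its entries in $L_n[y]$, and \emph{bad} otherwise. All these notions are
decidable from $p$, uniformly.

\subparagraph*{Some level is always good}
We claim that there is an $n$ such that $(n,y)$ is good for all $y \ge n$.
Suppose not. Then there is a set $A \subseteq m$ such that bad pairs $(n,y)$ with
$L_n[y] = A$ exist for arbitrarily large $n$. It follows that no tuple in $A^k$
is certified at any level. By searching, we obtain a $p$-computable sequence of
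bad pairs $(n_i, y_i)$ with $L_{n_i}[y_i] = A$ and $n_{i+1} > y_i$. The set
$X = \{ y_i \mid i \in \N \}$ is infinite and $p$-computable.

Let $H \subseteq X$ be infinite and $j$-homogeneous, and let $a = \Psi(p,H)$. Some
prefix $\rho$ of the characteristic function of $H$ gives a witness $(\rho,j,a)$.
Take $y_i \in H$ with $n_i$ so large that this witness has size at most $n_i$.
Then $c(x,y_i) = j$ for all $x \in F_\rho$, so $a \in L_{n_i}[y_i]$. We have shown:
\begin{equation}
\label{eq:inA}
\Psi(p,H) \in A \quad \text{for every infinite homogeneous } H \subseteq X.
\end{equation}

For $e \in A^k$, let $\cC_e$ be the class of all $P \in k^\N$ such that no
$L_n(P)$ contains an entry of $e$. This is a $\Pi^0_1(p)$ class. It is non-empty by
compactness, since $e$ is not certified at any level. Let $K$ be the finite set of
maps from $A^k$ to $k$. Let $\cC$ consist of those $T \in K^\N$ such that, for
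each $e \in A^k$, the map $x \mapsto T(x)(e)$ belongs to $\cC_e$.

\Cref{lem:cell} gives $T \in \cC$, $\tau \in K$ and an infinite $j$-homogeneous set
$H_j \subseteq X \cap T^{-1}(\tau)$ for each $j < k$. Define $e$ by
$e(j) = \Psi(p,H_j)$. By~\eqref{eq:inA} we have $e \in A^k$, so we may put
$j = \tau(e)$. The map $P \colon x \mapsto T(x)(e)$ belongs to $\cC_e$ and has
value $j$ on $H_j$. But a prefix of $H_j$ gives a witness $(\rho, j, e(j))$, so
$e(j) \in L_n(P)$ for large $n$. This contradiction proves the claim.

\subparagraph*{The shortlists}
Let $n(y)$ be the least $n \le y$ such that $(n,y')$ is good for all $y'$ with
$n \le y' \le y$, if there is one. By the claim, $n(y)$ is defined for all large
$y$ and is eventually equal to some $n^*$. It is also non-decreasing where it is
defined. Indeed, let $x < y$. If $n(y) \le x$, then $n(y)$ is a candidate for
$n(x)$, and otherwise $n(y) > x \ge n(x)$.

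For each $y$ such that $n(y)$ is defined, in increasing order, output the state
$(e_y, S_y)$, where $S_y = L_{n(y)}[y]$ and $e_y$ is the first tuple certified at
level $n(y)$ whose entries all lie in $S_y$. If $x < y$, then $e_x$ is certified at
level $n(x)$, hence at level $n(y)$, so it has an entry in $S_y$. We have therefore
computed an instance of $\SL_{k,m}$, uniformly in $p$.

\subparagraph*{Correctness}
Suppose that $a \in S_y$ for infinitely many $y$. There are finitely many
witnesses of size at most $n^*$. So for one such witness $(\rho,j,a)$, the set
$Y = \{ y \ge n^* \mid y \in N_j(F_\rho) \}$ is infinite. By saturation, $Y$
contains an infinite $j$-homogeneous set $H'$. Then $H = F_\rho \cup H'$ is
$j$-homogeneous, and its characteristic function extends $\rho$. Hence
$a = \Psi(p,H) \in f(p)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{prop:fits}, (3) implies (1). It remains to derive (2) from each of (1)
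and (4).

Assume (1). Given $p \in \dom(f)$, apply the reduction to the instance $(p, d_p)$
and keep the first component of the answer. This reduces $f$ to $\RT^2_k$. The
colouring used for $p$ is $p$-computable, and each of its infinite homogeneous
sets computes, together with $p$, an infinite $d_p$-homogeneous set. It is
saturated over $p$ by \cref{prop:hard}, so \cref{prop:extract} applies.

Assume (4), and do the same with the instance $(p,p)$. The colouring now has no
infinite $p$-computable homogeneous set. It is saturated over $p$ by
\cref{lem:thin}, so \cref{prop:extract} applies again.
\end{proof}

\begin{remark}
\label{rem:oracle}
The theorem also holds relative to an oracle: $f \times \DRT_k \leWc \RT^2_k$ if
and only if $f \leWc \SL_{k,m}$, and for $k = 2$ we may replace $\DRT_2$ by
$\NON$. To see this, apply it to the problem that has instances $(p,Z)$ and
solutions $f(p)$, where $Z$ is the oracle used by the reduction.
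\end{remark}

\section{Consequences}
\label{sec:consequences}

\subsection{Weakening \texorpdfstring{$\LPO$}{LPO}}

A shortlist is produced after reading finitely much of the instance, so it has to
work for all nearby instances too. This gives a topological test.

\begin{definition}
A finite-valued problem $f$ is \emph{locally $k$-covered} if for every
$p \in \dom(f)$ there are $e \in f(p)^k$ and $s \in \N$ such that $f(q)$ contains
an entry of $e$ for every $q \in \dom(f)$ with $q \restr s = p \restr s$.
\end{definition}

\begin{lemma}
\label{lem:local}
If $f$ is finite-valued and $f \leWc \SL_{k,m}$, then $f$ is locally $k$-covered.
\end{lemma}
\begin{proof}
Let $\Phi, \Psi$ be the reduction and let $p \in \dom(f)$. By \cref{lem:sl}, some
shortlist $e_x$ of $\Phi(p)$ consists of solutions. Put $e(j) = \Psi(p, e_x(j))$,
so that $e \in f(p)^k$. Choose $s$ such that $p \restr s$ determines $e_x$ and these
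$k$ computations. If $q \in \dom(f)$ extends $p \restr s$, then $e_x$ is a shortlist
of $\Phi(q)$. So some $e_x(j)$ is a solution to $\Phi(q)$, and $e(j) \in f(q)$.
\end{proof}

\begin{corollary}
\label{cor:threshold}
Let $k \ge 2$ and $n > j \ge 1$. If $j < k$, then
$\ACC_{n,j} \times \DRT_k \leW \RT^2_k$. If $j \ge k$, then there is no such
reduction, even relative to an oracle. For $k = 2$, the same holds with $\NON$ in
place of $\DRT_2$.
\end{corollary}
\begin{proof}
If $j < k$, then $\ACC_{n,j} \leW \Ch_k \leW \SL_{k,k}$ by \cref{lem:acc} and
\cref{ex:choice}, and \cref{thm:main} applies. If $j \ge k$, then $\ACC_{n,j}$ is
not locally $k$-covered at $0^\omega$, because all the entries of a given
$k$-tuple can be removed at an arbitrarily late stage. Conclude by
\cref{rem:oracle} and \cref{lem:local}.
\end{proof}

Since $\ACC_{n,2} \ltW \LPO$, this answers the general question
of~\cite{DGHPP20} positively. With \cref{lem:acc}, it also gives all the negative
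entries of \cref{fig:summary}. It yields the intended applications as follows.
Recall that $\DNC_n$ asks, given $z$, for a map $g \colon \N \to n$ with
$g(i) \neq \varphi^z_i(i)$ whenever the right-hand side is defined.

\begin{corollary}[{also a consequence of~\cite{Liu12}}]
For all $n \ge 2$, $\DNC_n \nleW \RT^2_2$. Hence $\WKL \nleW \RT^2_2$.
\end{corollary}
\begin{proof}
We have $\ACC_n \times \ACC_n \times \NON \leW \DNC_n$. Indeed, let $z$ be the join
of the three instances. There are fixed indices $i_0$ and $i_1$ of machines that
search $z$ for the value removed in the first and in the second instance. If $g$
solves $\DNC_n$ for $z$, then $g(i_0)$ and $g(i_1)$ solve these two instances, and
$g$ is not $z$-computable. Now use \cref{lem:acc}, \cref{cor:threshold} and
$\DNC_n \leW \WKL$.
\end{proof}

Among problems with two answers, \cref{prop:llpo} cannot be improved.

\begin{corollary}
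A $2$-valued problem $f$ satisfies $f \times \NON \leW \RT^2_2$ if and only if
$f \leW \LLPO$.
\end{corollary}
\begin{proof}
By \cref{thm:main} and \cref{prop:llpo}, it suffices to show
$\SL_{2,2} \leW \Ch_2$. Wait for the first shortlist of the form $(a,a)$, and then
remove $1-a$. If such a shortlist appears, $a$ is a solution by \cref{lem:sl}. If
none does, then $S_y = \{0,1\}$ for all $y$.
\end{proof}

Say that $f$ has \emph{$G_\delta$ values} if $\{ p \in \dom(f) \mid a \in f(p) \}$
is a $G_\delta$ subset of $\dom(f)$ for each $a$. All the problems in
\cref{fig:summary} do. For such problems, \cref{cor:threshold} accounts for every
obstruction that survives an oracle.

\begin{theorem}
\label{thm:basis}
Let $k \ge 2$ and let $f$ be a finite-valued problem with $G_\delta$ values. The
following are equivalent:
\begin{enumerate}
\item $f \times \DRT_k \leWc \RT^2_k$;
\item there is no $n > k$ with $\ACC_{n,k} \leWc f$;
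\item $f$ is locally $k$-covered.
\end{enumerate}
For $k = 2$, we may replace $\DRT_2$ by $\NON$ in~(1).
\end{theorem}
\begin{proof}
Let $f$ be $m$-valued. By \cref{cor:threshold}, (1) implies (2).

\subparagraph*{From (2) to (3)}
Suppose that the condition in (3) fails at $p$, and let $n = \max(m, k+1)$. For each
$k$-element set $D \subseteq n$ and each $s$, there is $q_{D,s} \in \dom(f)$
extending $p \restr s$ such that $f(q_{D,s})$ is disjoint from $D \cap f(p)$. Indeed,
if $D \cap f(p)$ is empty, take $p$ itself. Otherwise, apply the failure of (3) to a
tuple that lists $D \cap f(p)$.

We reduce $\ACC_{n,k}$ to $f$, using $p$ and the $q_{D,s}$ as an oracle. Send
$0^\omega$ to $p$, and send the instance that removes $D$ at stage $s$ to $q_{D,s}$.
This is computable from the oracle, as we can copy $p$ until something is removed.
Let $a$ be the answer of $f$. If $a \in f(p)$, then $a$ is not removed, and we return
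it. If $a \notin f(p)$, then some $D$ is removed. We wait for it and return an element
of $n \setminus D$.

\subparagraph*{From (3) to (1)}
By the usual normal form for $G_\delta$ sets, there is a set $R$ such that, for
$p \in \dom(f)$, we have $a \in f(p)$ if and only if $(p \restr r, a) \in R$ for
infinitely many $r$. Let $E$ be the set of pairs $(\sigma, e)$, with $e \in m^k$, such
that $f(q)$ contains an entry of $e$ for all $q \in \dom(f)$ extending $\sigma$.

Given $p \in \dom(f)$, we compute states $(e_y, S_y)$ in turn, using $R$ and $E$. At
step $y$, search for $s \ge y$ and $e_y$ with $(p \restr s, e_y) \in E$ such that
\[ S_y = \{ a < m \mid (p \restr r, a) \in R \text{ for some $r$ with } y \le r \le s \} \]
contains all entries of $e_y$ and at least one entry of each earlier $e_x$. The search
succeeds: for large $s$, this set includes $f(p)$, each earlier $e_x$ has an entry in
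$f(p)$, and (3) provides $e_y$. An answer that lies in infinitely many $S_y$ belongs to
$f(p)$, by the choice of $R$. So $f \leWc \SL_{k,m}$, and \cref{rem:oracle} gives (1)
and the last statement.
\end{proof}

\subsection{Beside Ramsey's theorem itself}

\Cref{prop:fits} relies on the slack in $\DRT_k$, where a solution only has to compute
a homogeneous set. If we insist on the homogeneous set itself, no room is left.

\begin{theorem}
\label{thm:absorb}
Let $k \ge 2$ and let $f$ be finite-valued. Then $f \times \RT^2_k \leW \RT^2_k$ if and
only if $f$ is computable.
\end{theorem}
\begin{proof}
If $f$ is computable, the reduction is trivial. Conversely, assume the reduction. By
\cref{ex:choice} and \cref{prop:fits},
\[ f \times \Ch_k \times \DRT_k \quad \leW \quad f \times \RT^2_k \quad \leW \quad \RT^2_k. \]
So the finite-valued problem $f \times \Ch_k$ satisfies item~(2) of \cref{thm:main}, via
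some computable map $\Theta$.

Given $p \in \dom(f)$, compute the first shortlist
$((a_0,b_0), \ldots, (a_{k-1},b_{k-1}))$ of $\Theta(p, 0^\omega)$. We claim that
$a_0 \in f(p)$, which shows that $f$ is computable. The computation reads only a finite
prefix of $0^\omega$. For each $b < k$, extend this prefix to an instance $u_b$ of
$\Ch_k$ whose only solution is $b$. Then $\Theta(p, u_b)$ has the same first shortlist.
By \cref{lem:sl}, there is therefore a $j$ with $b_j = b$ and $a_j \in f(p)$. The $k$
values of $b$ give $k$ distinct indices $j$, so every $a_j$ belongs to $f(p)$.
\end{proof}

For instance, $\ACC_n \times \RT^2_k \nleW \RT^2_k$ for all $n, k \ge 2$. This behaviour
is specific to pairs. Let $\RT^n_k$ be Ramsey's theorem for $n$-element sets, and read
$\RT^1_m$ as the problem of finding a value that occurs infinitely often in a sequence
over $m$.

\begin{proposition}
For $n \ge 3$, $k \ge 2$ and $m \ge 1$, we have $\RT^1_m \times \RT^n_k \leW \RT^n_k$.
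\end{proposition}
\begin{proof}
Given $t \colon \N \to m$ and a $k$-colouring $d$ of $n$-element sets, colour
$x_1 < \cdots < x_n$ as $d$ does if $t(x_1) = \cdots = t(x_n)$. Give it colour $0$ if
$t(x_1) \neq t(x_2) = \cdots = t(x_n)$, and colour $1$ in all other cases.

Let $H$ be an infinite homogeneous set and $v$ a value that $t$ takes infinitely often on
$H$. Suppose that $x < x'$ are elements of $H$ with values other than $v$. Then $x$,
followed by $n-1$ later elements of $H$ of value $v$, has colour $0$. But $x, x'$,
followed by $n-2$ such elements, has colour $1$. So at most one element of $H$ has a
value other than $v$. We can thus read off $v$ from the first three elements of $H$, and
return $v$ and $H \cap t^{-1}(v)$.
\end{proof}

The proof of \cref{prop:extract} needs finitely many answers, both to choose the set $A$
and to apply \cref{lem:cell} to a finite product of classes. We do not know what happens
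without this assumption.

\begin{question}
\label{q:infinite}
Which problems $f$ with answers in $\N$ satisfy $f \times \NON \leW \RT^2_2$? Does
$\ACC_\N \times \RT^2_2 \leW \RT^2_2$ hold?
\end{question}

\appendix

\section{Supplementary material for Section~\ref{sec:background}}
\label{app:hard}

We prove \cref{prop:hard}, following the method of Patey~\cite{Patey16}. Fix $k \ge 2$
and $p \in \Baire$.

\subsection{The hard colouring}

Call a family of non-empty finite sets \emph{unbounded} if it has members with arbitrarily
large least elements. We define $A \colon \N \to k$ by finite extensions, uniformly in the
jump $p'$. At the step for a pair $(e,i)$ with $i < k$, let $\alpha$ be the string built so
far. Ask whether the $e$-th $p$-c.e.\ family has a member $U$ with $\min U \ge |\alpha|$. If
so, find one and extend $\alpha$ with the value $i$ up to $\max U$. Otherwise extend $\alpha$
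by a single $0$.

The limit lemma, which is uniform, gives a $k$-colouring $d_p$ with
$\lim_y d_p(x,y) = A(x)$ for all $x$. Every infinite $d_p$-homogeneous set is contained in
one of the sets $A_i = A^{-1}(i)$.

Call an oracle $Z$ \emph{tame} if for every $i < k$, every unbounded $Z$-c.e.\ family has a
member contained in $A_i$. By construction, $p$ is tame. If some $A_i$ had an infinite
$p$-computable subset, its singletons would form an unbounded family with no member inside
$A_{i'}$ for $i' \neq i$. This proves item~(1) of \cref{prop:hard}.

\begin{lemma}
\label{lem:tame}
If $Z$ is tame, then every non-empty $\Pi^0_1(Z)$ class has a member $P$ such that
$Z \oplus P$ is tame.
\end{lemma}
\begin{proof}
By the relativised hyperimmune-free basis theorem~\cite{JS72}, the class has a member $P$
such that every $(Z \oplus P)$-computable function is bounded by a $Z$-computable one. Let
$\cU$ be an unbounded $(Z \oplus P)$-c.e.\ family. There is then a $Z$-computable $g$ such that
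each interval $(n, g(n)]$ includes a member of $\cU$. These intervals form an unbounded
$Z$-c.e.\ family, so each $A_i$ includes one of them.
\end{proof}

\subsection{Fewer colours do not suffice}

Item~(2) of \cref{prop:hard} follows from the next lemma. Indeed, if $c$ is not saturated over
$p$, then by \cref{lem:thin} it omits a colour on some infinite $p$-computable set.

\begin{lemma}
Let $c$ be a $p$-computable colouring that takes fewer than $k$ colours on an infinite
$p$-computable set $X$. Then there is an infinite $c$-homogeneous set $H$ such that
$H \oplus p$ computes no infinite subset of any $A_i$.
\end{lemma}
\begin{proof}
Call an infinite set $Y \subseteq X$ a \emph{reservoir} if $Y \oplus p$ is tame. Choose a
reservoir $Y_0$ on which $c$ takes as few colours as possible, and let $J$ be the set of these
colours, so that $|J| < k$. By \cref{lem:thin} relative to $Y \oplus p$, every reservoir
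$Y \subseteq Y_0$ contains an infinite $j$-homogeneous set for each $j \in J$.

\subparagraph*{Conditions}
A \emph{condition} consists of a reservoir $Y \subseteq Y_0$ and, for each $j \in J$, a finite
$j$-homogeneous set $F_j$ with $Y \subseteq N_j(F_j)$. We extend it by adding elements of $Y$
to the $F_j$ and shrinking $Y$. We can always add an element to a given $F_j$: take the least
element $x$ of an infinite $j$-homogeneous subset of $Y$, and replace $Y$ by
$Y \cap N_j(\{x\})$. We build a sequence of extensions in which this is done infinitely often
for each $j$, and we let $G_j$ be the union of the $F_j$.

Write $W_e^Z$ for the $e$-th $Z$-c.e.\ set. For each family $(e_j, i_j)_{j \in J}$ with
$i_j < k$, we ensure that for some $j \in J$, the set $W_{e_j}^{G_j \oplus p}$ is not an
infinite subset of $A_{i_j}$. It then follows that one of the $G_j$ can be taken for $H$. For
otherwise we could choose an offending pair $(e_j,i_j)$ for every $j$.

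\subparagraph*{Meeting a requirement}
Fix a condition and a family $(e_j,i_j)_{j \in J}$. As $|J| < k$, some $i < k$ differs from all
the $i_j$. Say that a map $P \colon Y \to J$ \emph{hits} a set $U$ if there are $j \in J$ and a
finite $j$-homogeneous $D \subseteq P^{-1}(j)$ such that
$W_{e_j}^{(F_j \cup D) \oplus p}$ meets $U$. Let $\cU$ be the family of finite sets that are hit
by every $P$. By compactness, it is $(Y \oplus p)$-c.e.

Suppose first that $\cU$ is unbounded. Then some $U \in \cU$ is contained in $A_i$. By
compactness, finitely many sets $D$ and computations suffice to show that every $P$ hits $U$.
Let $\ell$ exceed their elements and their uses. Choose $P \colon Y \cap \ell \to J$ such that
\[ Y' = \{ y \in Y \mid y \ge \ell \text{ and } c(x,y) = P(x) \text{ for all } x \in Y \cap \ell \} \]
is infinite, and take $j$ and $D \subseteq P^{-1}(j)$ from this finite list. Replace $F_j$ by
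$F_j \cup D$ and $Y$ by $Y'$. Now $G_j$ agrees with $F_j \cup D$ below $\ell$. So
$W_{e_j}^{G_j \oplus p}$ meets $A_i$, and it is not a subset of $A_{i_j}$.

Otherwise, there is an $n$ such that no member of $\cU$ lies above $n$. By compactness, the
$\Pi^0_1(Y \oplus p)$ class of maps $P$ that do not hit $(n, \infty)$ is non-empty. By
\cref{lem:tame}, it has a member $P$ such that $P \oplus Y \oplus p$ is tame. Choose $j$ such
that $P^{-1}(j)$ is infinite, and replace $Y$ by the reservoir $P^{-1}(j)$. A computation from
$G_j \oplus p$ reads only finitely much of $G_j$, so $W_{e_j}^{G_j \oplus p}$ has no element
above $n$.
\end{proof}

\end{document}
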